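\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\title[$\mathbb{Z}_2$-gradings of code algebras]{A short proof of the classification of $\mathbb{Z}_2$-gradings for small idempotents in code algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillo-Ramirez and McInroy determined when the small idempotents of a code algebra have a $\mathbb{Z}_2$-graded fusion law. We give a short proof of their theorem which does not use the fusion table. The involution attached to a grading fixes the square of every homogeneous vector. Outside two small cases, this forces it to fix the toral idempotents, and it is then given by a character of the code. We also recover their $\mathbb{Z}_2 \times \mathbb{Z}_2$-graded algebras from a transposition of coordinates, and show exactly when such a grading exists.
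\end{abstract}

\maketitle

\section{Introduction}

Code algebras and axial algebras are two kinds of commutative non-associative algebra modelled on the weight two subspace of a vertex operator algebra (VOA). Both draw on Miyamoto's discovery \cite{Miy} that a $\mathbb{Z}_2$-symmetry in the fusion rules of a conformal vector yields an involution of the VOA. Axial algebras, due to Hall, Rehren and Shpectorov \cite{HRS}, are generated by idempotents whose eigenspaces multiply according to a fusion law. It is a grading of this law that supplies automorphisms.

Code algebras were defined by Castillo-Ramirez, McInroy and Rehren \cite{CMR}. The algebra $A_C$ of a binary linear code $C$ has a basis vector $t_i$ for each coordinate and a basis vector $e^\beta$ for each non-constant codeword. Its products are governed by structure parameters $a$, $b_{\beta,\gamma}$ and $c_\beta$ (see Definition \ref{def:code}). For suitable scalars $\lambda$ and $\mu$, a non-constant codeword $\alpha$ gives the two \emph{small idempotents}
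\[
\lambda t_\alpha \pm \mu e^\alpha, \qquad \text{where } t_\alpha := \sum_{i \,:\, \alpha_i = 1} t_i.
\]
Their eigenvalues are among $1$, $0$, $\lambda$, $\lambda - \frac12$ and pairs $\nu^p_\pm$, indexed by partitions $p = (k, |\alpha|-k)$ of the weight of $\alpha$.

Throughout, $C$ is projective and is spanned by the orbit $S$ of $\alpha$ under $\Aut(C)$. The remaining assumptions are taken from Castillo-Ramirez and McInroy \cite{CM19} and are listed in Hypothesis \ref{hyp}. Their starting point is the following.

\begin{maintheorem}[{\cite[Theorem 5.1]{CM19}}]\label{thm:axial}
Under Hypothesis $\ref{hyp}$, the small idempotents of the words in $S$ generate $A_C$ and make it an axial algebra.
\end{maintheorem}

Our purpose is to give a simpler proof of their main result, which classifies the gradings $A_C = A_+ \oplus A_-$. In each case we name $A_-$, and the remaining parts make up $A_+$.

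\begin{maintheorem}[{\cite[Theorem 6.1]{CM19}}]\label{thm:main}
Under Hypothesis $\ref{hyp}$, the small idempotents have a $\mathbb{Z}_2$-graded fusion law in exactly the following cases.
\begin{enumerate}
\item[$1.$] $|\alpha| = 1$, $C = \mathbb{F}_2^n$ and either
\begin{enumerate}
\item[\textup{(a)}] $n = 2$ and $a = -1$, with $A_- = A_{\lambda - \frac12}$, or
\item[\textup{(b)}] $n = 3$, with $A_- = A_{\nu^{(0,1)}_+} \oplus A_{\nu^{(0,1)}_-}$.
\end{enumerate}
\item[$2.$] $|\alpha| = 2$ and $C$ is a direct sum of even weight codes of a common length $m \geq 3$. We may take $A_- = A_{\nu^{(1,1)}_+} \oplus A_{\nu^{(1,1)}_-}$.
\item[$3.$] $|\alpha| > 2$ and the code $D := \proj_\alpha(C)$ has a subcode $D_+$ of index two which contains $\1$ and is a union of weight sets of $D$. The non-trivial gradings correspond bijectively to these subcodes, with $A_-$ the sum of the $A_{\nu^{(k,|\alpha|-k)}_\pm}$ for $k \in \wt(D) \setminus \wt(D_+)$.
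\end{enumerate}
\end{maintheorem}

The proof in \cite{CM19}, which is the only one we know of, works in a basis of eigenvectors. It computes the fusion law in eleven lemmas, noting parameter values at which an entry shrinks. It then refines the computation for $|\alpha| = 1$ and $|\alpha| = 2$, and settles the sign of each eigenvalue in turn.

We work with the involution $\tau$ defined by a grading and with the original basis. If $x$ is homogeneous, then $\tau$ fixes $x^2$. Unless $|\alpha| = 2$ or $C$ has length two, each $t_i$ is a linear combination of such squares. It follows that $\tau$ just changes the signs of some of the $e^\beta$, and it is an automorphism exactly when these signs form a character of $C$. No fusion table is needed, and the only special parameter value to arise is the one in case 1(a). The same viewpoint explains the finer grading in case 2.

\begin{maintheorem}\label{thm:klein}
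In case $2$ of Theorem $\ref{thm:main}$, the fusion law is $\mathbb{Z}_2 \times \mathbb{Z}_2$-graded if and only if, for each word of $S$, the structure parameters are invariant under the transposition of the two coordinates in its support.
\end{maintheorem}

This contains \cite[Proposition 5.10]{CM19} (see Remark \ref{rem:conditions}) and adds a converse.

Several ingredients come from earlier work. The eigenvectors are those of \cite{CMR, CM19}. For $|\alpha|>2$, the proof in \cite{CM19} also ends with a homomorphism $C \to \mathbb{Z}_2$ which descends to $D$. Our descent is a form of \cite[Lemma 6.10]{CM19}, and the two squares we use when $|\alpha| = 1$ are also compared in \cite[Lemma 6.5]{CM19}. Sign changes and coordinate permutations appear as automorphisms in \cite[Section 3]{CMR}. The sequel \cite{CM21} describes the Miyamoto involutions explicitly, starting from the classification. Our contribution is to determine the involutions first and to deduce the classification from them. We assume no result from these papers.

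Section \ref{sec:background} contains the definitions, and in Section \ref{sec:eigen} we decompose the algebra. Theorem \ref{thm:axial} is proved in Section \ref{sec:fusion}, which is included for completeness and is not used in any later proof. We prove Theorem \ref{thm:main} in Section \ref{sec:grading} and Theorem \ref{thm:klein} in Section \ref{sec:klein}.

\section{Background}\label{sec:background}

All algebras are commutative, not necessarily associative, and defined over a field $\mathbb{F}$ of characteristic other than two. Angle brackets denote linear span.

\subsection{Binary linear codes}

Let $C \leq \mathbb{F}_2^n$ be a code. We identify a word $\beta$ with its support, so that its weight is $|\beta|$. Put $\beta^c := \1 + \beta$ and $C^* := C \setminus \{\0, \1\}$. Terms involving $\1$ or a complement are to be omitted when $\1 \notin C$. The group $\Aut(C)$ consists of the coordinate permutations which preserve $C$. We write $\wt(C)$ for the set of weights occurring in $C$, and the codewords of any one weight form a \emph{weight set}. The map $\proj_\alpha$ deletes the coordinates outside $\alpha$. A \emph{character} of $C$ is a homomorphism $C \to \{\pm 1\}$.

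The code is \emph{projective} if $C^\perp$ has no word of weight one or two. In that case the coordinates are distinct non-zero linear forms on $C$. Any two of them are therefore independent, and so
\begin{equation}\label{eq:proj}
\text{for all $i \neq j$, some codeword contains $i$ but not $j$.}
\end{equation}

\subsection{Axial algebras}

Let $e$ be an idempotent of an algebra $A$, and write $\ad_e$ for multiplication by $e$. Suppose that $A = \bigoplus_{f \in \mathcal{F}} A_f$, where the $A_f$ are non-zero subspaces on which $\ad_e$ is a scalar. We call them \emph{parts}, and call their elements \emph{homogeneous}. A part is named after its eigenvalue, but two parts are kept separate even if their eigenvalues happen to agree. This is the convention of \cite[Remark 4.2]{CM19}, formalised in \cite{DPSV, CM21}. For the other convention, see Remark \ref{rem:conventions}.

A \emph{fusion law} is a symmetric map $\star \colon \mathcal{F} \times \mathcal{F} \to 2^{\mathcal{F}}$, and $e$ \emph{obeys} it if $A_f A_g \subseteq \bigoplus_{h \in f \star g} A_h$ for all $f, g$. The algebra is \emph{axial} if it is generated by idempotents $e$ which obey a common law and have $A_1 = \langle e \rangle$. By \emph{the} fusion law of a set of idempotents we mean the smallest law that they all obey.

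For an abelian group $T$, a \emph{$T$-grading} is a map $\gr \colon \mathcal{F} \to T$ such that $\gr(h) = \gr(f)\gr(g)$ whenever $h \in f \star g$. The law is \emph{$T$-graded} if it has a grading whose image generates $T$. A map grades the law of a set of idempotents exactly when it grades the law of each of them.

Take $T = \mathbb{Z}_2 = \{\pm 1\}$. Any choice of signs for the parts gives a decomposition $A = A_+ \oplus A_-$ and a linear map $\tau$ acting as $\pm 1$ on $A_\pm$. We call $\tau$ a \emph{sign map}. The signs grade the law of $e$ if and only if $A_\epsilon A_\iota \subseteq A_{\epsilon\iota}$ for $\epsilon, \iota = \pm$, that is, if and only if $\tau$ is an automorphism. So the $\mathbb{Z}_2$-gradings correspond to the \emph{sign automorphisms}, the non-trivial ones being the Miyamoto involutions. Since $(-x)^2 = x^2$,
\begin{equation}\label{eq:square}
\text{a sign automorphism fixes $x^2$ for every homogeneous $x$.}
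\end{equation}

\subsection{Code algebras}

In \cite{CMR} the parameters $a$ and $c$ may depend on both a coordinate and a codeword. We build the restrictions of \cite[Theorem 5.1]{CM19} into the definition.

\begin{definition}\label{def:code}
Let $a$, $b_{\beta,\gamma} = b_{\gamma,\beta}$ and $c_\beta$ be non-zero scalars. The \emph{code algebra} $A = A_C$ has basis $\{t_1, \dots, t_n\} \cup \{e^\beta : \beta \in C^*\}$ and products
\[
t_i t_j = \delta_{ij} t_i, \qquad
t_i e^\beta = \begin{cases} a e^\beta & \text{if } i \in \beta, \\ 0 & \text{if } i \notin \beta, \end{cases}
\]
\[
e^\beta e^\gamma = \begin{cases}
b_{\beta,\gamma}\, e^{\beta+\gamma} & \text{if } \beta + \gamma \in C^*, \\
c_\beta t_\beta & \text{if } \gamma = \beta, \\
0 & \text{if } \gamma = \beta^c,
\end{cases}
\]
where $t_\beta := \sum_{i \in \beta} t_i$.
\end{definition}

Given $\alpha \in C^*$ of weight $d$, let $K$ be the subcode $C \cap \{\0, \1, \alpha, \alpha^c\}$. The \emph{weight partition} of $\beta \in C$ is the unordered pair
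\[
p(\beta) := (|\alpha \cap \beta|,\ d - |\alpha \cap \beta|).
\]
It is constant on cosets of $K$. Put
\[
P_\alpha := \{ p(\beta) : \beta \in C \setminus K \}, \qquad C_\alpha(p) := \{ \beta \in C \setminus K : p(\beta) = p \}.
\]

\begin{hypothesis}\label{hyp}
The code $C$ is projective and is spanned by an $\Aut(C)$-orbit $S \subseteq C^*$ of words of weight $d$, where $d \neq 0$ in $\mathbb{F}$. The scalar $\lambda := \frac{1}{2ad}$ is neither $1$ nor $\frac32$. For every $\alpha \in S$:
\begin{enumerate}
\item[$1.$] both $b_{\alpha,\beta}$ and $b_{\alpha^c,\beta}$ are constant as $\beta$ runs through any one $C_\alpha(p)$;
\item[$2.$] there is $\mu \in \mathbb{F}$ with $\mu^2 c_\alpha = \lambda - \lambda^2$, necessarily non-zero;
\item[$3.$] for $\beta \in C \setminus K$, the polynomial
\[
x^2 + 2\xi_\beta x - 1, \qquad \text{where } \xi_\beta := \frac{d - 2|\alpha \cap \beta|}{4 d \mu b_{\alpha,\beta}},
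\]
has two distinct roots $\theta^\beta_\pm$ in $\mathbb{F}$.
\end{enumerate}
\end{hypothesis}

These are the assumptions of \cite[Theorem 5.1]{CM19} together with the standing assumptions of \cite[Sections 3 and 4]{CM19}, except that we need no relation between the $b$ parameters of different words of $S$. They hold for the rest of the paper.

\section{Eigenvalues and eigenvectors}\label{sec:eigen}

Fix $\alpha \in S$ and either choice of $\mu$, and let $e := \lambda t_\alpha + \mu e^\alpha$. The equations defining $\lambda$ and $\mu$ say that $e$ is an idempotent. Put
\begin{align*}
U &:= \langle t_\alpha, e^\alpha \rangle, & A_0 &:= \langle e^{\alpha^c},\ t_i : i \notin \alpha \rangle, \\
A_\lambda &:= \langle t_i - t_j : i, j \in \alpha \rangle, & V_\beta &:= \langle e^\beta, e^{\alpha+\beta} \rangle \quad (\beta \in C \setminus K).
\end{align*}
As $d \neq 0$ in $\mathbb{F}$, the algebra is the direct sum of $U$, $A_0$, $A_\lambda$ and the distinct $V_\beta$.

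\begin{proposition}\label{prop:parts}
The map $\ad_e$ acts as $0$ on $A_0$ and as $\lambda$ on $A_\lambda$. Moreover:
\begin{enumerate}
\item[$1.$] $U$ has a basis $e, u$, where $u \in t_\alpha + \langle e^\alpha \rangle$ has eigenvalue $\lambda - \frac12$;
\item[$2.$] $V_\beta$ has a basis of eigenvectors $w^\beta_\pm := \theta^\beta_\pm e^\beta + e^{\alpha+\beta}$. Their eigenvalues are distinct and, as a pair, depend only on $p(\beta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence is immediate from Definition \ref{def:code}. In the bases defining $U$ and $V_\beta$, the matrices of $\ad_e$ are
\[
\begin{pmatrix} \lambda & \mu c_\alpha \\ \mu a d & \frac12 \end{pmatrix}
\quad \text{and} \quad
\begin{pmatrix} \frac{k}{2d} & \mu b_{\alpha,\beta} \\ \mu b_{\alpha,\beta} & \frac{d-k}{2d} \end{pmatrix},
\qquad \text{where } k = |\alpha \cap \beta|.
\]
The first has trace $\lambda + \frac12$ and fixes $e$, so its other eigenvalue is $\lambda - \frac12 \neq 1$. Since $e^\alpha$ is not an eigenvector, $u$ can be scaled as stated. For the second, $(x,1)^{\mathsf T}$ is an eigenvector exactly when $x^2 + 2\xi_\beta x - 1 = 0$, and its eigenvalue is then $\mu b_{\alpha,\beta} x + \frac{d-k}{2d}$. The trace and determinant depend only on $p(\beta)$.
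\end{proof}

For each $p \in P_\alpha$, call these two eigenvalues $\nu^p_\pm$ and label the roots $\theta^\beta_\pm$ to match. The parts for $e$ are $A_0$, $A_\lambda$ (when $d > 1$) and
\[
A_1 := \langle e \rangle, \qquad A_{\lambda - \frac12} := \langle u \rangle, \qquad A_{\nu^p_\pm} := \langle w^\beta_\pm : \beta \in C_\alpha(p) \rangle \quad (p \in P_\alpha).
\]
As in \cite[Proposition 3.5]{CM19}, $A_1$ is the whole $1$-eigenspace provided that no $\nu^p_\pm$ equals $1$. For Theorem \ref{thm:main}, all we need to know about $\theta^\beta_+$ and $\theta^\beta_-$ is that they are distinct and non-zero.

\section{The fusion law and axial algebras}\label{sec:fusion}

A reader interested only in the gradings may go straight to Section \ref{sec:grading}. For $p, q \in P_\alpha$, let $X(p,q)$ consist of all $\nu^{p(\beta+\gamma)}_\pm$ with $\beta \in C_\alpha(p)$, $\gamma \in C_\alpha(q)$ and $\beta + \gamma \notin K$, together with $1, 0, \lambda, \lambda - \frac12$ when $p = q$.

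\begin{proposition}\label{prop:fusion}
The idempotent $e$ obeys the law in Table $\ref{tab:fusion}$, where $\lambda$ is omitted if $d = 1$.
\end{proposition}

\begin{table}[!htb]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{c|ccccc}
 & $1$ & $0$ & $\lambda$ & $\lambda - \frac12$ & $\nu^q_\epsilon$ \\ \hline
$1$ & $1$ & $\emptyset$ & $\lambda$ & $\lambda - \frac12$ & $\nu^q_\epsilon$ \\
$0$ & & $0$ & $\emptyset$ & $\emptyset$ & $\nu^q_\epsilon$ \\
$\lambda$ & & & $1, \lambda, \lambda - \frac12$ & $\lambda$ & $\nu^q_+, \nu^q_-$ \\
$\lambda - \frac12$ & & & & $1, \lambda - \frac12$ & $\nu^q_+, \nu^q_-$ \\
$\nu^p_\iota$ & & & & & $X(p,q)$
\end{tabular}
\vspace{4pt}
\caption{Upper half of a fusion law for small idempotents}\label{tab:fusion}
\end{table}

\begin{proof}
The first row is Proposition \ref{prop:parts}. The spaces $A_0$, $U$ and $U \oplus A_\lambda = \langle e^\alpha,\ t_i : i \in \alpha \rangle$ are subalgebras. The last is annihilated by $A_0$ and maps each $V_\beta$ into itself. On $A_\lambda$, the element $t_\alpha$ acts as $1$ and $e^\alpha$ acts as $0$.

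If $\beta + \gamma \notin K$, then $V_\beta V_\gamma \subseteq V_{\beta+\gamma}$. Otherwise $p(\beta) = p(\gamma)$ and $V_\beta V_\gamma \subseteq U \oplus A_0 \oplus A_\lambda$.

This leaves $0 \star \nu^q_\epsilon$. For $i \notin \alpha$, the element $t_i$ acts on $V_\beta$ as a scalar. Finally, $\beta$ and $\beta + \alpha^c$ have the same intersection with $\alpha$, so part 1 of Hypothesis \ref{hyp} gives $e^{\alpha^c} w^\beta_\epsilon = b_{\alpha^c,\beta}\, w^{\beta + \alpha^c}_\epsilon$.
\end{proof}

\begin{remark}
The entry $\lambda \star (\lambda - \frac12)$ is given as empty in \cite[Lemma 4.8]{CM19}, but $u(t_i - t_j) = t_i - t_j$ for $i, j \in \alpha$. The correction does not affect the classification.
\end{remark}

\begin{proof}[Proof of Theorem $\ref{thm:axial}$]
Table \ref{tab:fusion} depends only on the orbit of $\alpha$, so it remains to prove generation. Let $B$ be the subalgebra generated by the small idempotents. Taking differences, we have $e^\alpha \in B$ for all $\alpha \in S$.

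Write $\beta \in C^*$ as a sum $\alpha_1 + \dots + \alpha_r$ of linearly independent words of $S$. At most one subset of these sums to $\1$, and it is not the whole set, so we may assume that it omits $\alpha_1$. Then every partial sum $\alpha_1 + \dots + \alpha_s$ lies in $C^*$. Multiplying the $e^{\alpha_s}$ in order gives $e^\beta \in B$, and squaring gives $t_\beta \in B$. By \eqref{eq:proj}, $t_i$ is the product of those $t_\beta$ with $i \in \beta$. Hence $B = A$.
\end{proof}

\section{$\mathbb{Z}_2$-grading}\label{sec:grading}

Call a function $\chi \colon C \to \{\pm 1\}$ \emph{admissible} if it is $1$ on $K$ and constant on each $C_\alpha(p)$. For such a function, define a linear map by
\[
\tau_\chi(t_i) = t_i, \qquad \tau_\chi(e^\beta) = \chi(\beta) e^\beta.
\]
This is a sign map: it is the identity on $U \oplus A_0 \oplus A_\lambda$, and it is $\chi(\beta)$ on both $A_{\nu^p_+}$ and $A_{\nu^p_-}$, where $\beta \in C_\alpha(p)$.

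\begin{theorem}\label{thm:char}
If $n \geq 3$ and $d \neq 2$, then the sign automorphisms are precisely the maps $\tau_\chi$ with $\chi$ an admissible character of $C$.
\end{theorem}

This is the combination of the next two lemmas. Note that $d = 1$ forces $C = \mathbb{F}_2^n$, since $C$ is then spanned by words of weight one and has no zero coordinate.

\begin{lemma}\label{lem:torus}
If $n \geq 3$ and $d \neq 2$, then every sign automorphism $\tau$ fixes every $t_i$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:square} three times. First, $\tau$ fixes the homogeneous idempotents $e$ and $t_i$, for $i \notin \alpha$.

If $d \geq 3$ and $i \in \alpha$, choose two further coordinates $j, k \in \alpha$. Then $\tau$ fixes
\[
(t_i - t_j)^2 + (t_i - t_k)^2 - (t_j - t_k)^2 = 2t_i.
\]

If $d = 1$, choose a word $\beta \neq \alpha$ of weight one. As $n \geq 3$, it is not in $K$. Then $\tau$ fixes $t_\beta$ and
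\[
(w^\beta_+)^2 - (w^\beta_-)^2 = (\theta^\beta_+ - \theta^\beta_-)\bigl( (\theta^\beta_+ + \theta^\beta_-) c_\beta t_\beta + 2 b_{\beta, \alpha+\beta}\, e^\alpha \bigr).
\]
So it fixes $e^\alpha$, and hence also $t_\alpha = \lambda^{-1}(e - \mu e^\alpha)$, which is the one remaining $t_i$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
For any $n$ and $d$, the sign automorphisms which fix every $t_i$ are precisely the maps $\tau_\chi$ with $\chi$ an admissible character.
\end{lemma}

\begin{proof}
Let $\tau$ be such an automorphism. It fixes $e$ and $t_\alpha$, and so $e^\alpha$. It also fixes $e^{\alpha^c}$, since the part $A_0$ contains some $t_i$.

Take $\beta \in C_\alpha(p)$ and $i \in \alpha$. Exactly one of $\beta$ and $\alpha + \beta$ contains $i$, so $t_i w^\beta_+$ and $t_i w^\beta_-$ are non-zero multiples of the same basis vector. As $t_i$ is fixed, $\tau$ has the same sign on $w^\beta_+$ as on $w^\beta_-$. It is therefore a scalar on
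\[
A_{\nu^p_+} \oplus A_{\nu^p_-} = \langle e^\gamma : \gamma \in C_\alpha(p) \rangle.
\]
Thus $\tau = \tau_\chi$ for some admissible function $\chi$.

Now let $\chi$ be any admissible function. Since the $b$ parameters are non-zero, Definition \ref{def:code} shows that $\tau_\chi$ is an automorphism if and only if
\[
\chi(\beta)\chi(\gamma) = \chi(\beta + \gamma)
\]
whenever $\beta, \gamma, \beta + \gamma \in C^*$. When one of these three words is $\0$ or $\1$, the equation holds automatically, because $\chi$ is $1$ on $K$ and constant on its cosets. So $\tau_\chi$ is an automorphism if and only if $\chi$ is a character.
\end{proof}

We now read off Theorem \ref{thm:main}.

\subsection{$|\alpha| = 1$}

Here $C = \mathbb{F}_2^n$ and $|K| = 4$. Suppose that $n \geq 3$. The only weight partition is $(0,1)$, so the only non-trivial admissible function is $-1$ on all of $C \setminus K$. This is a character exactly when $K$ has index two, that is, when $n = 3$. Theorem \ref{thm:char} gives case 1(b).

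Suppose that $n = 2$. Then $A$ is the direct product of the algebras $U$ and $A_0$. The parts $A_1$ and $A_0$ contain non-zero idempotents and so have sign $+$. The one non-trivial candidate negates $u$, and it is an automorphism exactly when $u^2 \in \langle e \rangle$. Since $ue \in \langle u \rangle$, this says that $\ad_u$ has trace zero on $U = \langle e, u \rangle$. In the basis $t_\alpha, e^\alpha$, we see that $\ad_{t_\alpha}$ has trace $1 + a$ and $\ad_{e^\alpha}$ has trace $0$. As $u \in t_\alpha + \langle e^\alpha \rangle$, the condition is $a = -1$. This is case 1(a).

\subsection{$|\alpha| \geq 2$}\label{sec:large}

Here $n \geq 3$, since $\alpha \neq \1$. Let $D := \proj_\alpha(C)$.

\begin{lemma}\label{lem:descent}
The admissible characters of $C$ are the maps $\psi \circ \proj_\alpha$, where $\psi$ is a character of $D$ which is constant on weight sets and has $\psi(\1) = 1$.
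\end{lemma}

\begin{proof}
Such a $\psi$ takes the same value on weights $k$ and $d - k$, and $K$ projects onto $\{\0, \1\}$. So $\psi \circ \proj_\alpha$ is admissible.

Conversely, let $\chi$ be an admissible character. By \eqref{eq:proj}, some $\gamma \in C$ has a non-constant projection. If $\proj_\alpha(\beta) = \0$, then $\gamma$ and $\beta + \gamma$ lie in the same $C_\alpha(p)$, so $\chi(\beta) = 1$. Hence $\chi = \psi \circ \proj_\alpha$ for a character $\psi$ of $D$, and $\psi(\1) = \chi(\alpha) = 1$. Two non-constant words of $D$ of equal weight lift to the same $C_\alpha(p)$, so $\psi$ is constant on weight sets.
\end{proof}

The kernels of the non-trivial $\psi$ are exactly the subcodes $D_+$ of index two which contain $\1$ and are unions of weight sets. The corresponding map $\tau_\chi$ negates $e^\beta$ just when $|\alpha \cap \beta| \notin \wt(D_+)$. For $d > 2$, Theorem \ref{thm:char} now gives case 3.

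For $d = 2$, we have $D = \mathbb{F}_2^2$ by \eqref{eq:proj}, and there is a unique such subcode, $D_+ = \{\0, \1\}$. By Lemma \ref{lem:diagonal}, the grading in case 2 always exists. To identify $C$, view $S$ as the edge set of a graph on the coordinates. Summing along paths shows that $C$ is the direct sum of the even weight codes on the connected components. Each component has at least three vertices, as $C$ is projective. Since $\Aut(C)$ is transitive on the edges, the components all have the same size. This is case 2.

In every case, the signs we have found do not depend on the choice of $\mu$ or of $\alpha \in S$, because $\Aut(C)$ preserves sizes of intersections. They therefore grade the common fusion law of all the small idempotents, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}\label{rem:conventions}
An admissible character also grades the possibly larger law in Table \ref{tab:fusion}, by the definition of $X(p,q)$. If one prefers to merge parts with equal eigenvalues, then the gradings which survive are those giving such parts equal signs. These can be read off from the complete list of gradings, which is given above for $d \neq 2$ and in Proposition \ref{prop:klein} for $d = 2$.
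\end{remark}

\section{$\mathbb{Z}_2 \times \mathbb{Z}_2$-grading}\label{sec:klein}

Let $\alpha = \{i, j\}$, and let $\tau_0$ be the sign automorphism found in Section \ref{sec:large}. The transposition $\sigma = (i\ j)$ adds $\alpha$ to the words of $C_\alpha((1,1))$ and fixes all other codewords. So it permutes the basis of $A$, and we extend it linearly. It is an automorphism exactly when the structure parameters are \emph{invariant} under $\sigma$, meaning that $b_{\sigma\beta, \sigma\gamma} = b_{\beta,\gamma}$ and $c_{\sigma\beta} = c_\beta$ throughout.

When $p(\beta) = (1,1)$ we have $\xi_\beta = 0$, so we may choose the labels $\nu_\pm := \nu^{(1,1)}_\pm$ such that $w^\beta_\pm = \pm e^\beta + e^{\alpha+\beta}$. Then $\sigma$ is a sign map: it negates $A_\lambda$ and $A_{\nu_-}$ and fixes the other parts.

\begin{proposition}\label{prop:klein}
The sign automorphisms are $1, \tau_0, \sigma, \sigma\tau_0$ if the structure parameters are invariant under $\sigma$, and $1, \tau_0$ otherwise.
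\end{proposition}

\begin{proof}
It suffices to show that any sign automorphism $\tau$ is one of these four maps. By \eqref{eq:square}, it fixes $e$, $t_\alpha = (t_i - t_j)^2$ and the $t_k$ with $k \notin \alpha$. So it is trivial on $U \oplus A_0$. If it also fixes $t_i - t_j$, then it is $1$ or $\tau_0$ by Lemmas \ref{lem:diagonal} and \ref{lem:descent}.

Suppose that $\tau$ negates $t_i - t_j$. For $p(\beta) = (1,1)$, we have $(t_i - t_j) w^\beta_+ = \pm a w^\beta_-$, so $A_{\nu_+}$ and $A_{\nu_-}$ have opposite signs. For $\beta \in C_\alpha((0,2))$, the vectors $t_\alpha w^\beta_\pm$ are non-zero multiples of one basis vector, so the two parts belonging to $(0,2)$ share a sign $\epsilon$. This partition does not occur for the even weight codes of length three and four. For $n \geq 5$, some summand of $C$ has three coordinates outside $\alpha$. The three words of weight two on these coordinates lie in $C_\alpha((0,2))$ and sum to zero, so $\epsilon = \epsilon^2 = 1$. Hence $\tau$ is $\sigma$ or $\sigma\tau_0$.
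\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:klein}$]
A law is $\mathbb{Z}_2 \times \mathbb{Z}_2$-graded exactly when it has two distinct non-trivial $\mathbb{Z}_2$-gradings. By Proposition \ref{prop:klein}, this requires invariance for every $\alpha \in S$. Conversely, given invariance, the pair $(\sigma\tau_0, \sigma)$ defines the same grading for every small idempotent, namely
\[
\nu_+ \mapsto (-,+), \qquad \nu_- \mapsto (+,-), \qquad \lambda \mapsto (-,-),
\]
with all other labels sent to $(+,+)$.
\end{proof}

\begin{remark}\label{rem:conditions}
The conditions of \cite[Proposition 5.10]{CM19} are that $c_\beta = c_{\alpha+\beta}$ and $b_{\beta,\gamma} = b_{\alpha+\beta,\gamma}$ for $\alpha \in S$, $\beta \in C_\alpha((1,1))$ and $\gamma \neq \alpha, \alpha^c$. We check that they imply invariance. For $c$ this is clear. Together with part 1 of Hypothesis \ref{hyp}, they allow us to apply a transposition from $S$ to one index of $b$, provided that the indices remain neither equal nor complementary.

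Applying $\sigma$ to each index in turn gives $b_{\beta,\gamma} = b_{\sigma\beta,\sigma\gamma}$, unless $\gamma$ is $\sigma\beta$ or $(\sigma\beta)^c$. The first case follows from the symmetry of $b$. In the second, we may assume that $\beta \cap \gamma = \{i\}$ and $j \notin \beta \cup \gamma$. By parity, $\beta$ contains another coordinate $k$ from the summand containing $i$ and $j$. Now apply $(i\ k)$ to the second index, $\sigma$ to the first, and $(k\ j)$ to the second. Both intermediate pairs agree at $k$ and differ at $i$ or $j$, and the final pair is $(\sigma\beta, \sigma\gamma)$.
\end{remark}

\end{document}
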